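# The sharp Beals theorem on Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour, Lascar and Nourrigat proved a Beals theorem on an abstract Wiener space for summable weights $(\varepsilon_j)$, with a loss of four derivatives in each variable. We reduce the loss to two and show that a loss of one is impossible. We also determine exactly which weights are admissible. Their conclusion, which includes a stochastic extension of the symbol in the sense of Gross, holds if and only if $\sum\varepsilon_j^2\log(e+\varepsilon_j^{-2})<\infty$. If the extension is required only along the given basis, it holds if and only if $\sum\varepsilon_j^2<\infty$. The constant in our estimate is $\prod(1+Kh\varepsilon_j^2)$, which is optimal up to the value of $K$.

## 1. Setting and results

### Setting

We use the framework of [AJN, ALN1]. Let $B'\subset H\subset B$ be an infinite-dimensional abstract Wiener space, and let $(e_j)_{j\ge1}\subset B'$ be an orthonormal basis of $H$. Fix $h>0$. Operators act on the Fock space $\mathcal H=L^2(B,\mu_{B,h/2})$. We write $Q_j,P_j$ for the position and momentum operators along $e_j$, and $\Psi_X$, $X=(x,\xi)\in H^2$, for the coherent states. Commutators are understood as forms on the space $\mathcal D$ of cylindrical Schwartz vectors.

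Let $\varepsilon=(\varepsilon_j)$ be a nonnegative sequence. Let $\mathcal M_m$ be the set of finitely supported multi-indices $\nu=(\alpha,\beta)$ with all $\alpha_j,\beta_j\le m$, and put $\varepsilon^\nu=\prod\varepsilon_j^{\alpha_j+\beta_j}$.

* $S_m(M,\varepsilon)$ is the set of $F:H^2\to\mathbb C$ such that $\partial^\nu F=\partial_x^\alpha\partial_\xi^\beta F$ is continuous and bounded by $M\varepsilon^\nu$ for all $\nu\in\mathcal M_m$.
* $\mathcal B_m(M,\varepsilon)$ is the set of bounded operators $A$ such that $\|(\operatorname{ad}P)^\alpha(\operatorname{ad}Q)^\beta A\|\le Mh^{|\nu|}\varepsilon^\nu$ for all $\nu\in\mathcal M_m$.

The index $m=\infty$ means that all multi-indices are allowed, with the same $M$.

Let $Z$ be a random point of $B^2$ with law $\mu=\mu_{B^2,h/2}$. For a finite-dimensional $E\subset H^2$, let $Z_E$ be the stochastic orthogonal projection of $Z$ on $E$. Let $\pi_n$ be the projection of $H^2$ on the coordinates $x_j,\xi_j$, $j\le n$, and put $Z_n=\pi_nZ$. A bounded continuous function $F$ on $H^2$ has

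* the **basis extension** $\widetilde F$ if $F(Z_n)\to\widetilde F(Z)$ in probability;
* the **Gross extension** $\widetilde F$ if $F(Z_{E_k})\to\widetilde F(Z)$ in probability for *every* increasing sequence of finite-dimensional subspaces $E_k$ with dense union.

The second notion is the "stochastic extension" of [AJN, ALN1]. It implies the first. Since $F$ is bounded, the convergence also holds in every $L^p$, $p<\infty$.

Every $\Phi\in L^\infty(\mu)$ has a Weyl quadratic form [AJN, Definition 1.2]. We write $A=\operatorname{Op}_h(\Phi)$ if this is the form of the bounded operator $A$. Forms are determined by their Wick symbols, so this is equivalent to

$$\langle A\Psi_X,\Psi_X\rangle=\mathbb E\,\Phi(X+Z)\qquad\text{for all }X\in H^2 \tag{1}$$

(see [ALN1, §2.4 and Lemma 2.7]). We use only (1). It determines $\Phi$ almost everywhere, by the Cameron–Martin formula and the totality of exponentials in $L^2(\mu)$. When $\widetilde F$ is a Gross extension, $\operatorname{Op}_h(\widetilde F)$ is the operator $Op_h^{weyl}(F)$ of [ALN1].

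### Previous results

The following infinite-dimensional version of Beals' theorem [Be] is, to my knowledge, the best known for these classes.

> **Theorem** (Amour–Lascar–Nourrigat [ALN1, Theorem 1.2]). Let $\sum\varepsilon_j<\infty$, $m\ge2$, $0<h<1$ and $A\in\mathcal B_{m+4}(M,\varepsilon)$. Then $A=Op_h^{weyl}(F)$ with $F\in S_m(M',\varepsilon)$, where $M'=M\prod(1+KS_\varepsilon^2h\varepsilon_j^2)$ and $S_\varepsilon=\sup_j\max(1,\varepsilon_j^2)$.

The same authors later proved a Beals theorem for a different class, defined by a trace-class quadratic form [ALN2]. That result assumes bounds on commutators of all orders in all directions, and its symbols are analytic. Its version in finite dimension $d$ loses $4d$ derivatives. In a fixed dimension $d$, Fulsche and van Luijk [FvL] obtain a bounded symbol from derivatives of total order $2d+1$. That statement is not dimension-free.

Gross extensions are known to exist for $S_1(M,\varepsilon)$ with $\varepsilon\in\ell^1$, and for the analytic class just mentioned [AJN, J]. In the Calderón–Vaillancourt theorem for $\varepsilon\in\ell^2$ [AJN, Theorem 1.4], their existence is a separate hypothesis.

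### New results

Put $\phi(u)=u\log(e+1/u)$, with $\phi(0)=0$. This function is increasing, $\phi(u)\ge u$, and $\phi(ru)\le r\phi(u)$ for $r\ge1$. Consider the entropy condition

$$\sum_j\phi(\varepsilon_j^2)<\infty. \tag{E}$$

It holds whenever $\varepsilon\in\ell^p$ for some $p<2$. The sequence $\varepsilon_j=j^{-1/2}\log^{-b}(j+1)$ is in $\ell^2$ exactly when $b>1/2$, and satisfies (E) exactly when $b>1$.

**Theorem A.** *There is a universal constant $K$ with the following property. Let $h>0$, let $m\ge0$ be an integer, let $\varepsilon\in\ell^2$, and let $A\in\mathcal B_{m+2}(M,\varepsilon)$. Then there is*
$$F\in S_m(M',\varepsilon),\qquad M'=M\prod_j(1+Kh\varepsilon_j^2),$$
*with a basis extension $\widetilde F$ such that $A=\operatorname{Op}_h(\widetilde F)$. For $m\ge2$, no other function in $\bigcup_{M''}S_2(M'',\varepsilon)$ has this property. If* (E) *holds, then $\widetilde F$ is a Gross extension, so that $A=Op_h^{weyl}(F)$ in the sense of* [ALN1].

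**Theorem B (optimality).** *Fix $h>0$ and $\varepsilon\neq0$.*

1. *For each integer $m\ge0$ there is $A\in\mathcal B_{m+1}(1,\varepsilon)$ which is not $\operatorname{Op}_h(\widetilde F)$ for any $F\in S_m(M',\varepsilon')$ with a basis extension, whatever $M'$ and $\varepsilon'$ are.*
2. *For each $n$ there is $A=\operatorname{Op}_h(\Phi)\in\mathcal B_\infty(1,\varepsilon)$ with $\|\Phi\|_\infty\ge\prod_{j\le n}(1+h\varepsilon_j^2/200)$. If $\varepsilon\notin\ell^2$, some $A\in\mathcal B_\infty(1,\varepsilon)$ has no symbol in $L^\infty(\mu)$.*
3. *If $\varepsilon\in\ell^2$ and* (E) *fails, there is $F\in S_\infty(1,\varepsilon)$ with no Gross extension, whose basis extension satisfies $\operatorname{Op}_h(\widetilde F)\in\mathcal B_\infty(1,\varepsilon)$. This operator has no symbol in any $S_2(M',\varepsilon)$ with a Gross extension.*

Thus (E) is necessary and sufficient for the conclusion of [ALN1] in its original sense. We also determine when the extension hypothesis of [AJN] is automatic.

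**Theorem C.** *Let $\varepsilon\in\ell^2$. Every function in $S_2(1,\varepsilon)$ has a Gross extension if and only if* (E) *holds.*

The main new ingredients are a trace inequality for Hessians (Proposition 1) and a construction showing that its logarithm is needed (Lemma 4).

Several ideas are borrowed. Recovering a symbol by pairing commutators with trace-class operators goes back to Cordes [Co]. In dimension $n$, a loss of two derivatives per variable with a constant $K^n$ is in [ALN1, §5], following Unterberger; the gain here is the factor $1+O(h\varepsilon_j^2)$ per mode with no further loss. Treating finitely many modes by the Weyl calculus and the rest by coherent states comes from [AJN, ALN1]. Lemma 4 uses the Hadamard-correlated Gaussians of [Aa, RT], and was suggested by the logarithm in the Markov–Bernstein inequality for the weight $e^{-|t|}$ [NT].

## 2. Preliminaries

The dilation $X\mapsto X/\sqrt h$ replaces $(h,\varepsilon)$ by $(1,\sqrt h\,\varepsilon)$ and preserves (E). **In Sections 2–6 we take $h=1$.** The coordinates of $Z$ are then independent with variance $1/2$.

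Let $\Omega$ be the vacuum and $W(X)=\exp i(Q(\xi)-P(x))$, so that $\Psi_X=W(X)\Omega$. The unitaries $W(X)$ preserve $\mathcal D$ and depend strongly continuously on $X\in H^2$. Put
$$A(X)=W(X)^*AW(X),\qquad \partial_{x_j}A=i[P_j,A],\qquad\partial_{\xi_j}A=-i[Q_j,A].$$
These derivations commute, and $A\in\mathcal B_m(M,\varepsilon)$ means that $\|\partial^\nu A\|\le M\varepsilon^\nu$ for $\nu\in\mathcal M_m$. Each value of the form $\partial^\nu A$ is a finite sum of matrix elements of $A$. Hence $\mathcal B_m(M,\varepsilon)$ is convex and closed in the weak operator topology.

Suppose $u$ is a coordinate vector and $A$, $\partial_uA$ are bounded. Differentiating on $\mathcal D$ and using density gives
$$A(X+tu)-A(X)=\int_0^t(\partial_uA)(X+su)\,ds \tag{2}$$
as a strong integral. For a trace-class operator $T$ it follows that
$$\partial_u\operatorname{Tr}\big(TA(X)\big)=\operatorname{Tr}\big(T(\partial_uA)(X)\big). \tag{3}$$
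For any bounded $A$, the function $X\mapsto\operatorname{Tr}(TA(X))$ is uniformly continuous on $H^2$, because $\|W(Y)TW(Y)^*-T\|_1\to0$ as $Y\to0$.

We will also use Bernstein's inequality: if a bounded function $f$ on $\mathbb R^d$ has Fourier support in $[-a,a]^d$, then $\|\partial^\alpha f\|_\infty\le a^{|\alpha|}\|f\|_\infty$.

## 3. A Hessian inequality and stochastic extensions

**Proposition 1.** *Let $G:\mathbb R^d\to\mathbb C$ have continuous derivatives with $|\partial^\nu G|\le M\prod a_i^{\nu_i}$ for all $\nu\in\{0,1,2\}^d$. Suppose $\mathcal E:=\sum_i\phi(a_i^2)\le1$. Then, for every real symmetric matrix $0\le\Sigma\le I$ and every $v\in\mathbb R^d$,*
$$|\operatorname{Tr}(\Sigma\,G''(v))|\le(1+2e^4)\,M\mathcal E .$$

*Proof.* We may assume $v=0$, $M=1$ and $\mathcal E>0$.

*Step 1: the multi-affine Taylor polynomial.* Let
$$G_1(v)=\sum_{S\subset\{1,\dots,d\}}\Big(\prod_{i\in S}v_i\Big)\Big(\prod_{i\in S}\partial_i\Big)G(0).$$
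In one variable, $g(0)+vg'(0)=g(v)-v^2\int_0^1(1-s)g''(sv)\,ds$. Applying this identity in each variable gives
$$|G_1(v)|\le\prod_i\big(1+a_i^2v_i^2/2\big).$$

Let $V$ be a centred Gaussian vector with covariance at most $I$, and let $|S|=k\ge1$. The arithmetic–geometric mean inequality and comparison with a $\chi^2_k$ variable give
$$\mathbb E\prod_{i\in S}V_i^2\le k^{-k}\,\mathbb E\Big(\sum_{i\in S}V_i^2\Big)^k\le k^{-k}\,k(k+2)\cdots(3k-2)\le2^k .$$
Expanding the product, we obtain
$$\mathbb E|G_1(\sqrt s\,V)|\le\prod_i(1+sa_i^2),\qquad s\ge0. \tag{4}$$

*Step 2: the heat flow in both time directions.* Put $L_\Sigma=\frac12\sum_{i,k}\Sigma_{ik}\partial_i\partial_k$ and
$$f(s)=(e^{sL_\Sigma}G_1)(0).$$
This is a polynomial in $s$, and $2f'(0)=\sum_{i\ne k}\Sigma_{ik}\partial_i\partial_kG(0)$.

For $s\ge0$ we have $f(s)=\mathbb EG_1(\sqrt sV)$, where $V$ has covariance $\Sigma$. The space of multi-affine polynomials is stable under differentiation and is annihilated by the Laplacian. On this space, therefore, $L_\Sigma=-L_{I-\Sigma}$. Hence $f(-s)=\mathbb EG_1(\sqrt sV')$ for $s\ge0$, where $V'$ has covariance $I-\Sigma$. By (4),
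$$|f(s)|\le\prod_i(1+|s|a_i^2)\qquad\text{for all real }s. \tag{5}$$

*Step 3: complex time.* Assume $f\not\equiv0$, and let $\eta$ be a standard Cauchy variable. The Poisson inequality for polynomials states that
$$\log|f(x+iy)|\le\mathbb E\log|f(x+|y|\eta)|.$$
(It suffices to check this for linear factors.) For $u>0$,
$$\begin{aligned}\mathbb E\log\big(1+u(1+|\eta|)\big)&\le u+\int_0^{1/u}\frac{us\,ds}{1+s^2}+\int_{1/u}^\infty\frac{\log(1+us)}{s^2}\,ds\\&=u+\frac u2\log(1+u^{-2})+u\log4\ \le\ 4\phi(u).\end{aligned}$$
Take $r=1/\mathcal E\ge1$. For $|z|\le r$, (5) now gives
$$\log|f(z)|\le4\sum_i\phi(ra_i^2)\le4r\mathcal E=4.$$
By Cauchy's inequality, $|f'(0)|\le e^4\mathcal E$. This bounds the off-diagonal part of the trace by $2e^4\mathcal E$. The diagonal part is at most $\sum a_i^2\le\mathcal E$. ∎

Fix $\varepsilon\in\ell^2$. Call a function on $H^2$ *tame* if it is uniformly continuous and, for some $M$ and $n_0$, satisfies the conditions defining $S_2(M,\varepsilon)$ for the multi-indices supported in $\{j>n_0\}$. Let $\mathcal R$ be the space of uniform limits of tame functions. Functions in $S_2(M,\varepsilon)$ are Lipschitz with constant $\sqrt2M\|\varepsilon\|_2$, so they are tame.

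**Proposition 2.** *Let $\varepsilon\in\ell^2$ and $F\in\mathcal R$.*

(a) *$F$ has a basis extension, and $\mathbb E\widetilde F(X+Z)=\lim_n\mathbb EF(X+Z_n)$ for all $X\in H^2$.*

(b) *If $\widetilde F=0$ almost everywhere, then $F=0$.*

(c) *If* (E) *holds, then $\widetilde F$ is a Gross extension.*

*Proof.* Define
$$\omega_n(F)=\sup_{X,V}\|F(X+V)-F(X)\|_{L^2},$$
where $X\in H^2$ and $V=Z_{n'}-Z_n$ with $n'>n$. Define $\omega_n^*(F)$ in the same way, allowing every centred Gaussian vector $V$ that lies in a finite-dimensional subspace of $\ker\pi_n$ and has covariance at most $I$.

We claim that $\omega_n(F)\to0$, and that $\omega_n^*(F)\to0$ under (E). Both are seminorms bounded by $2\sup|F|$, so we may assume that $F$ is tame and $n\ge n_0$. Replacing $V$ by $\pi_{n'}V$ and letting $n'\to\infty$, we may also assume that $V$ involves finitely many coordinates.

Let $G(v)=F(X+v)$ in those coordinates, let $\Sigma$ be the covariance of $V$, and put $\tau_n=\sum_{j>n}\varepsilon_j^2$. The Gaussian Poincaré inequality and the heat equation give
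$$\operatorname{Var}G(V)\le2M^2\tau_n,\qquad \mathbb EG(V)-G(0)=\frac12\int_0^1\mathbb E\operatorname{Tr}\big(\Sigma\,G''(\sqrt sV)\big)\,ds .$$
For $V=Z_{n'}-Z_n$ we have $\Sigma=I/2$, and so
$$\omega_n(F)\le M\big(\sqrt{2\tau_n}+\tau_n\big). \tag{6}$$
Under (E), Proposition 1 gives, for large $n$,
$$\omega_n^*(F)\le M\sqrt{2\tau_n}+(1+2e^4)M\sum_{j>n}\phi(\varepsilon_j^2).$$
This proves the claim.

(a) By independence,
$$\mathbb E\big[\,|F(Z_{n'})-F(Z_n)|^2\,\big|\,Z_n\big]\le\omega_n(F)^2. \tag{7}$$
Thus $F(Z_n)$ converges in $L^2$. By Cameron–Martin quasi-invariance, $F(\pi_nX+Z_n)\to\widetilde F(X+Z)$ in probability. Uniform continuity lets us replace $\pi_nX$ by $X$.

(b) Let $n'\to\infty$ in (7). We get $|F(Z_n)|\le\omega_n(F)$ almost surely, hence $|F|\le\omega_n(F)$ on the range of $\pi_n$. These ranges increase and have dense union, so $F=0$.

(c) For a finite-rank operator $L$ on $H^2$, the Gaussian vector $LZ$ is well defined and linear in $L$, and $\mathbb E|LZ|^2=\frac12\|L\|_{HS}^2$. Let $p_k$ be the projection on $E_k$, so that $p_k\to I$ strongly. Fix $n$ and put $q=I-\pi_n$. Then
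$$p_k-\pi_n-qp_kq=\pi_n(p_k-I)+q(p_k-I)\pi_n\longrightarrow0$$
in Hilbert–Schmidt norm. Hence $Z_{E_k}-Z_n-V_k\to0$ in probability, where $V_k=qp_kqZ$. The vector $V_k$ is independent of $Z_n$ and is admissible in the definition of $\omega_n^*$. By uniform continuity,
$$\limsup_k\|F(Z_{E_k})-F(Z_n)\|_{L^2}\le\omega_n^*(F).$$
Let $n\to\infty$. ∎

This proves the "if" part of Theorem C.

## 4. Proof of Theorem A

On $L^2(\mathbb R^n)$ put $D(k)=\exp\big(ik\cdot(Q,P)\big)$ for $k\in\mathbb R^{2n}$. For trace-class $T$ put $\widehat T(k)=\operatorname{Tr}(TD(k))$. The map $T\mapsto\widehat T$ is injective and respects tensor products. The projection $\Pi$ on the vacuum has $\widehat\Pi(k)=e^{-|k|^2/4}$. Let $\mathcal N=\{0,2\}^2$.

**Lemma 3.** *There is a universal $K$ such that for every $a\ge0$ there are trace-class operators $T_\nu$, $\nu\in\mathcal N$, on $L^2(\mathbb R)$ with*
$$\sum_{\nu\in\mathcal N}(ik)^\nu\,\widehat T_\nu(k)=1\quad(k\in\mathbb R^2),\qquad\sum_{\nu\in\mathcal N}a^{|\nu|}\|T_\nu\|_1\le1+Ka^2 ,$$
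*and with $T_0=\Pi$ if $a\le1$.*

*Proof.* We first show that if $\varphi\in C^\infty(\mathbb R^2)$ and all its derivatives are integrable, then $\varphi=\widehat T$ with
$$\|T\|_1\le C\sum_{|\kappa|\le r_0}\|\partial^\kappa\varphi\|_{L^1}, \tag{8}$$
where $C$ and $r_0$ are universal.

If $\varphi$ is supported in $[-1,1]^2$, take $T=(2\pi)^{-1}\int\varphi(k)D(-k)\,dk$. Its kernel is a Schwartz function depending continuously on $\varphi$. So $\|T\|_1$ is bounded by a $C^r$ norm of $\varphi$, and Sobolev embedding gives (8). The transform of $D(l/2)TD(l/2)$ is $\widehat T(\cdot+l)$, so the same bound holds on every translate of the square. A smooth partition of unity formed by the integer translates of one function gives (8) in general.

Let $\rho(s)=(1+s^2)^{-1}$. If $a>1$, choose $T$ with $\widehat T(k)=\rho(k_1/a)\rho(k_2/a)$. By (8), $\|T\|_1\le Ca^2$. The operators $T_\nu=(-a^{-2})^{|\nu|/2}T$ have the required properties.

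If $a\le1$, put $g(s)=e^{-s^2/4}$ and $\theta(s)=(\rho(s)-g(s))/s^2$. The functions $\rho,g,\theta$ are smooth, and they and all their derivatives are integrable. We have
$$1=g\otimes g+k_1^2\,(\rho+\theta)\otimes\rho+k_2^2\,(\rho\otimes\rho+g\otimes\theta)+k_1^2k_2^2\,\rho\otimes\rho .$$
Indeed, $g\otimes g+k_1^2\,\theta\otimes\rho+k_2^2\,g\otimes\theta=\rho\otimes\rho$, so the right side equals $(1+k_1^2)(1+k_2^2)\,\rho\otimes\rho$. By (8), this identity defines operators $T_\nu$ independent of $a$, with $T_0=\Pi$. Their weighted norms add up to at most $1+C(2a^2+a^4)\le1+3Ca^2$. ∎

**Construction of the symbol.** Let $T_{j,\nu}$ be given by Lemma 3 with $a=\varepsilon_j$. Write $\mathcal H=L^2(\mathbb R^n)\otimes\mathcal H^{(n)}$, and let $\Pi^{(n)}$ be the vacuum projection in the second factor. For $\nu=(\nu_1,\dots,\nu_n)\in\mathcal N^n$ put $T_\nu=T_{1,\nu_1}\otimes\dots\otimes T_{n,\nu_n}$. Define
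$$F_n(X)=\sum_{\nu\in\mathcal N^n}\operatorname{Tr}\big[(T_\nu\otimes\Pi^{(n)})\,(\partial^\nu A)(X)\big],\qquad X\in H^2 .$$

If $\kappa\in\mathcal M_m$, then $\kappa+\nu\in\mathcal M_{m+2}$. By (3), $\partial^\kappa F_n$ exists and is uniformly continuous, and
$$|\partial^\kappa F_n|\le M\varepsilon^\kappa\prod_{j\le n}\Big(\sum_{\nu\in\mathcal N}\varepsilon_j^{|\nu|}\|T_{j,\nu}\|_1\Big)\le M'\varepsilon^\kappa .$$
The same argument applies to every $\kappa\in\mathcal M_2$ supported in $\{j>n\}$. Thus $F_n$ is tame, even if $m<2$.

For large $n$ we have $\varepsilon_{n+1}\le1$, so $T_{n+1,0}=\Pi$. The terms of $F_{n+1}$ with $\nu_{n+1}=0$ then add up to $F_n$. Estimating the other terms as above gives
$$F_{n+1}-F_n\in S_m(KM'\varepsilon_{n+1}^2,\varepsilon).$$
Hence $F_n$ converges uniformly, together with each derivative indexed by $\mathcal M_m$, to a function $F\in S_m(M',\varepsilon)\cap\mathcal R$.

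**Identification of the operator.** Let $\gamma$ be the density of $Z_n$ on $\mathbb R^{2n}$. Every $\nu\in\mathcal N^n$ has even entries, so (3) and integration by parts give
$$\mathbb EF_n(X+Z_n)=\operatorname{Tr}\big[(S\otimes\Pi^{(n)})A(X)\big],\qquad S=\sum_{\nu\in\mathcal N^n}\int\partial^\nu\gamma(Y)\,W(Y)T_\nu W(Y)^*\,dY .$$
The integrals converge in trace norm. Since $W(Y)^*D(k)W(Y)=e^{ik\cdot Y}D(k)$, Lemma 3 yields
$$\widehat S(k)=e^{-|k|^2/4}\sum_{\nu\in\mathcal N^n}(ik)^\nu\,\widehat T_\nu(k)=e^{-|k|^2/4}.$$
So $S$ is the vacuum projection, and
$$\mathbb EF_n(X+Z_n)=\langle A\Psi_X,\Psi_X\rangle\qquad\text{for every }n.$$
Since $F_n\to F$ uniformly, Proposition 2(a) gives (1) with $\Phi=\widetilde F$.

Uniqueness follows from Proposition 2(b), because (1) determines $\widetilde F$. The assertion under (E) is Proposition 2(c). ∎

## 5. Necessity of the entropy condition

For $N$ a power of two, let $U$ be the normalized Sylvester–Hadamard matrix of size $N$. It is symmetric and orthogonal, and $|U_{ij}|=N^{-1/2}$.

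**Lemma 4.** *For every sufficiently large power of two $N$, there are a smooth function $G:\mathbb R^N\times\mathbb R^N\to\mathbb C$ and a number $\lambda\ge\frac1{200}\log N$ with the following properties.*

(a) *$G(0)=1$, and $|\partial^\alpha G|\le3^{|\alpha|}$ for every $\alpha$, including $\alpha=0$.*

(b) *If $0\le\delta\le1$ and $x$ is a centred Gaussian vector with covariance $(\delta/N)I$, then*
$$\mathbb E\,|G(x,Ux)-e^{i\lambda\delta}|\le8\delta .$$

*Proof.* Put $r=\lfloor N^{1/20}\rfloor$, $R=23r^2$ and $L=2R$. Take $N$ so large that $\sqrt N\ge4R^4$. Let $\psi(s)=\sin(Ls)/L$, acting on vectors coordinatewise, and let $\operatorname{sinc}s=(\sin s)/s$. For $z=(x,y)\in\mathbb R^{2N}$ define
$$t(z)=\langle\psi(Ux),U\psi(Uy)\rangle,\qquad p(t)=\prod_{k=1}^r\Big(1+\frac{it}{10k}\Big),$$
$$w(z)=\Big(\operatorname{sinc}\frac{|z|}{4r}\Big)^{4r}\prod_{j=1}^{2N}\operatorname{sinc}z_j,\qquad G(z)=w(z)\,p(t(z)),\qquad\lambda=\frac1{10}\sum_{k=1}^r\frac1k .$$
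Then $G(0)=1$ and $\lambda\ge\frac1{10}\log(r+1)\ge\frac1{200}\log N$. Also $|t(z)|\le|x||y|\le|z|^2/2$.

*Step 1: $|G|\le1$.* If $|z|\ge R$, then
$$|G(z)|\le(4r/|z|)^{4r}(2|z|^2)^r=(512r^4/|z|^2)^r\le1.$$

Now let $|z|\le R$. Since $U$ is orthogonal,
$$\partial_{x_j}t=\psi((Uy)_j)+\sum_i\big(\cos(L(Ux)_i)-1\big)\,U_{ij}\,(U\psi(Uy))_i .$$
By Cauchy–Schwarz,
$$|\partial_{x_j}t|\le\frac1L+\frac{L|x||y|}{\sqrt N}\le\frac1R .$$
The same bound holds for $\partial_{y_j}t$ by symmetry. Let $z'$ be obtained from $z$ by replacing every coordinate of modulus greater than $1$ by $0$. Each such coordinate has modulus at most $R$, so
$$|t(z)|\le|t(z')|+\#\{j:|z_j|>1\}\le\sum_j\min(z_j^2,1).$$
Euler's product for $\sinh$ gives
$$|p(t)|^2\le\frac{\sinh(\pi t/10)}{\pi t/10}\le e^{|t|/3}.$$
Moreover $|\operatorname{sinc}s|\le\exp(-\min(s^2,1)/6)$ for real $s$. These three estimates give $|G(z)|\le1$.

*Step 2: derivatives.* The function $G$ is a product of three bounded functions, each with Fourier support in $[-1,1]^{2N}$. For $\prod\operatorname{sinc}z_j$ this is clear. For the radial factor it follows from the Paley–Wiener–Schwartz theorem. Finally, $p\circ t$ is a trigonometric polynomial whose frequencies have coordinates of modulus at most $rL/\sqrt N\le1$. Bernstein's inequality and Step 1 now give (a).

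*Step 3: the phase.* For real $s$ we have $|\log(1+is)-is|\le s^2/2$. Hence $p(t)=e^{i\lambda t+\zeta}$ with $|\zeta|\le t^2$. Also $|w|\le1$ and $|w(z)-1|\le|z|^2$. It follows that
$$|G(z)-e^{i\lambda t(z)}|\le2|z|^2 \tag{9}$$
for $|z|\le1$. For $|z|\ge1$, (9) follows from Step 1.

Let $z=(x,Ux)$ with $x$ as in (b), so that $\mathbb E|z|^2=2\delta$. Since $U^2=I$,
$$\big|t(z)-|x|^2\big|\le|x|\,\big(|\psi(Ux)-Ux|+|\psi(x)-x|\big).$$
From $|\psi(s)-s|\le L^2|s|^3/6$ we get $\mathbb E|\psi(x)-x|^2\le L^4\delta^3/N^2$. The same holds for $Ux$, which has the same law as $x$. Also $\mathbb E\big||x|^2-\delta\big|\le\delta\sqrt{2/N}$. Since $L^2\le\sqrt N$,
$$\mathbb E|t(z)-\delta|\le\frac{2L^2\delta^2}N+\delta\sqrt{\frac2N}\le\frac{4\delta}{\sqrt N}.$$
As $\lambda\le\sqrt N$, this estimate and (9) prove (b). ∎

**Proof of Theorem B(3), and of the "only if" part of Theorem C.**

*Choice of blocks.* For $l\ge1$, let $d_l$ be the cardinality of $\Gamma_l=\{j:2^{-l}\le\varepsilon_j<2^{1-l}\}$. Since $\varepsilon\in\ell^2$ and (E) fails, each $d_l$ is finite and $\sum_l l\,d_l4^{-l}=\infty$. The indices with $d_l<2^l$ contribute a finite amount to this sum. Discard them, together with finitely many others so that Lemma 4 applies below.

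For each remaining $l$, choose a power of two $N_l\in(d_l/4,d_l/2]$ and a set $J_l\subset\Gamma_l$ with $2N_l$ elements. Let $U_l,G_l,\lambda_l$ be given by Lemma 4. Since $N_l\ge2^{l-2}$,
$$\sum_l\lambda_lN_l4^{-l}=\infty .$$

Choose $n_1$ with $\sum_{j>n_1}\varepsilon_j^2\le1/100$. By the divergence above, we can choose inductively integers $n_1<n_2<\cdots$, finite sets $I_k$ of remaining indices, and numbers $a_l\in[0,2^{-l}/3]$ for $l\in I_k$, such that
$$J_l\subset(n_k,n_{k+1}]\ \ (l\in I_k),\qquad\sum_{l\in I_k}\lambda_l\delta_l=\pi,\qquad\text{where }\delta_l=\frac{N_la_l^2}4 .$$
Note that $\sum_k\sum_{l\in I_k}\delta_l\le\sum_{j>n_1}\varepsilon_j^2<1$.

*The symbol.* Write $x^{(l)}=(x_j)_{j\in J_l}\in\mathbb R^{2N_l}$ and set
$$F(x,\xi)=\prod_k\prod_{l\in I_k}G_l(a_lx^{(l)}).$$
Each factor has modulus at most $1$ and differs from $1$ by at most $\sum_{j\in J_l}\varepsilon_j|x_j|$. So the product converges uniformly on bounded sets. A given derivative affects only finitely many factors, and $3a_l\le\varepsilon_j$ for $j\in J_l$. Hence $F\in S_\infty(1,\varepsilon)$.

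By Proposition 2, $F$ has a basis extension. Since $F(Z_{n_1})=1$, (6) and (7) give $\|\widetilde F-1\|_{L^2}<1$. In particular $\widetilde F\ne0$.

*Failure of the Gross extension.* For $l\in I_k$, regard $V_l=\{(u,U_lu):u\in\mathbb R^{N_l}\}$ as a subspace of $\operatorname{span}(e_j:j\in J_l)$. Put
$$H_k=\operatorname{span}(e_1,\dots,e_{n_k})\oplus\bigoplus_{l\in I_k}V_l,\qquad E_k=H_k\times H_k .$$
These spaces increase and have dense union. The projection of the position component of $Z$ on $V_l$ is $\frac12(g_l,U_lg_l)$, where $g_l$ is a standard Gaussian vector. Therefore
$$F(Z_{E_k})=F(Z_{n_k})\prod_{l\in I_k}G_l\Big(\frac{a_l}2g_l,\frac{a_l}2U_lg_l\Big).$$
The vector $a_lg_l/2$ has covariance $(\delta_l/N_l)I$. By Lemma 4(b), the last product differs from $e^{i\pi}=-1$ by at most $8\sum_{l\in I_k}\delta_l$ in $L^1$, and this bound tends to $0$. Thus
$$F(Z_{E_k})\to-\widetilde F,\qquad\text{whereas}\qquad F(Z_{n_k})\to\widetilde F\neq0 .$$
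So $F$ has no Gross extension. This completes the proof of Theorem C.

*The operator.* The function $\widetilde F$ depends only on the position variable. Let $A$ be multiplication by $\widetilde F$ on $L^2(B,\mu_{B,1/2})$. Then (1) holds, because $|\Psi_{(x,\xi)}|^2$ is the Cameron–Martin density for translation by $x$.

Multiplication by the cylindrical function $F(Z_n)$ belongs to $\mathcal B_\infty(1,\varepsilon)$, since it commutes with each $Q_j$ and $i[P_j,\cdot\,]$ differentiates the multiplier. These operators converge strongly to $A$, so $A\in\mathcal B_\infty(1,\varepsilon)$. By Proposition 2(b), $F$ is the only symbol of $A$ in any class $S_2(M',\varepsilon)$. ∎

## 6. Optimality of the loss and of the constant

For a finite set $J$ of modes, let $Z_J$ denote the corresponding coordinates of $Z$. We use the following fact.

> $(*)$ If $A=\operatorname{Op}_1(\Phi)$, then $\mathbb E[\Phi\mid Z_J]$ is the ordinary Weyl symbol of the compression of $A$ to $L^2(\mathbb R^J)\otimes\Omega$.

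Indeed, taking $X$ supported in $J$ in (1) shows that the two tempered distributions have the same convolution with a Gaussian. This convolution is injective on $\mathcal S'$.

**Proof of Theorem B(1).** Work in one mode $j$ with $\varepsilon_j>0$. The unitary operator $\Theta v(x)=\operatorname{sgn}(x)v(-x)$ on $L^2(\mathbb R)$ has kernel $\operatorname{sgn}(x)\delta(x+y)$. Its Weyl symbol is therefore $-i\,\delta(x)\otimes\operatorname{pv}(1/\xi)$. Put
$$u(s)=s^me^{-s}\mathbf 1_{s>0},\qquad A_0=\int_{\mathbb R^2}(u\otimes u)(Y)\,W(Y)\Theta W(Y)^*\,dY .$$

For $a\le m+1$, the distribution $u^{(a)}$ is a finite measure with exponential decay. Integration by parts shows that $\partial_x^a\partial_\xi^bA_0$ is the same integral taken against $u^{(a)}\otimes u^{(b)}$. It is thus bounded for $a,b\le m+1$. Hence $A=cA_0\otimes I$ belongs to $\mathcal B_{m+1}(1,\varepsilon)$ for small $c>0$.

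The Weyl symbol $f$ of $A_0$ satisfies
$$\partial_\xi^mf(x,\xi)=-i\,u(x)\,\Big(u^{(m)}*\operatorname{pv}\frac1\xi\Big)(\xi).$$
The function $u^{(m)}$ is piecewise smooth, with a jump of size $m!$ at $0$. So the convolution equals $m!\log|\xi|+O(1)$ near $0$, and $\partial_\xi^mf\notin L^\infty$.

Suppose $A=\operatorname{Op}_1(\widetilde F)$ with $F\in S_m(M',\varepsilon')$. By $(*)$, $cf$ is the limit in $L^1_{\rm loc}(\mathbb R^2)$ of the functions $\mathbb E[F(Z_n)\mid Z_{\{j\}}]$. Their $m$-th derivatives in $\xi$ are bounded uniformly in $n$. This forces $\partial_\xi^mf\in L^\infty$, a contradiction. ∎

**Proof of Theorem B(2).** Suppose a bounded function $f$ on $\mathbb R^2$ has Fourier support in $[-a,a]^2$, and its Weyl operator $A$ is bounded. For Schwartz functions $u,v$, the function $X\mapsto\langle A(X)u,v\rangle$ is a convolution of $f$ with a Schwartz function, and it is bounded by $\|A\|\|u\|\|v\|$. Bernstein's inequality gives
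$$\|\partial^\nu A\|\le a^{|\nu|}\|A\|\qquad\text{for all }\nu. \tag{10}$$
For each $a\geq0$ we now find such an $f$ with $f(0)/\|A\|\ge1+a^2/200$.

*Case $a^2\ge20$.* Take $f=\operatorname{sinc}^2(ax/2)\operatorname{sinc}^2(a\xi/2)$. The standard bound $\|A\|\le\|f\|_{L^1}/\pi$ gives $\|A\|\le4\pi/a^2$, which suffices.

*Case $a^2\le20$.* Put $s=\min(a^2,1)$ and $f=\frac12\big(\cos(\sqrt s\,x)+\cos(\sqrt s\,\xi)\big)$. Then $A=\frac14(U_1+U_1^*+U_2+U_2^*)$, where $U_1=e^{i\sqrt sQ}$ and $U_2=e^{i\sqrt sP}$. For a unit vector $v$, let
$$b=4(1-\langle Av,v\rangle)=\|(U_1-1)v\|^2+\|(U_2-1)v\|^2 .$$
We have $\operatorname{Re}\langle U_1U_2v,v\rangle=1-\frac12\|U_2v-U_1^*v\|^2\ge1-b$. Put $d=|e^{is}-1|$, so that $0.9s\le d\le1$. Cauchy–Schwarz and the Weyl relation give
$$b\ge\big|\langle[U_1-1,U_2-1]v,v\rangle\big|=d\,|\langle U_1U_2v,v\rangle|\ge d(1-b).$$
Thus $b\ge d/2$, and $A\le1-s/10$. Replacing $U_1,U_2$ by $-U_1,-U_2$ gives the same bound for $-A$. Hence $f(0)/\|A\|\ge1+s/10\ge1+a^2/200$.

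Now take $a=\varepsilon_j$ and normalize. We obtain operators $A_j$ of norm $1$, with continuous bounded symbols $f_j$ such that $f_j(0)\ge1+\varepsilon_j^2/200$. For finite $J$, (10) shows that
$$A_J=\Big(\bigotimes_{j\in J}A_j\Big)\otimes I\in\mathcal B_\infty(1,\varepsilon).$$
Its symbol is $f_J=\prod_{j\in J}f_j(x_j,\xi_j)$. Taking $J=\{1,\dots,n\}$ proves the first assertion.

If $\varepsilon\notin\ell^2$, choose disjoint finite sets $J_k$ with $f_{J_k}(0)\ge4^k$, and put
$$A=\sum_{k\ge1}2^{-k}A_{J_k}\in\mathcal B_\infty(1,\varepsilon).$$
The compression of $A$ to the modes in $J_k$ has symbol $2^{-k}f_{J_k}+c_k$, where $c_k$ is a constant with $|c_k|\le1$. If $A=\operatorname{Op}_1(\Phi)$ with $\Phi\in L^\infty(\mu)$, then $(*)$ gives $\|\Phi\|_\infty\ge2^k-1$ for every $k$, which is impossible. ∎

## References

[Aa] S. Aaronson, *BQP and the polynomial hierarchy*, Proc. STOC 2010.

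[AJN] L. Amour, L. Jager, J. Nourrigat, *On bounded pseudodifferential operators in Wiener spaces*, J. Funct. Anal. 269 (2015); arXiv:1412.1577.

[ALN1] L. Amour, R. Lascar, J. Nourrigat, *Beals characterization of pseudodifferential operators in Wiener spaces*, arXiv:1507.02567.

[ALN2] L. Amour, R. Lascar, J. Nourrigat, *Weyl calculus in Wiener spaces and in QED*, arXiv:1610.06379.

[Be] R. Beals, *Characterization of pseudodifferential operators and applications*, Duke Math. J. 44 (1977).

[Co] H. O. Cordes, *On pseudo-differential operators and smoothness of special Lie-group representations*, Manuscripta Math. 28 (1979).

[FvL] R. Fulsche, L. van Luijk, *Heisenberg-smooth operators from the phase space perspective*, arXiv:2410.00458.

[J] L. Jager, *Stochastic extensions of symbols in Wiener spaces and heat operator*, arXiv:1607.02253.

[NT] P. Nevai, V. Totik, *Weighted polynomial inequalities*, Constr. Approx. 2 (1986).

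[RT] R. Raz, A. Tal, *Oracle separation of BQP and PH*, Proc. STOC 2019.
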